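\documentclass[11pt]{amsart}

\usepackage{amssymb,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\1}{\mathbf 1}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\stab}{\stackrel{\mathrm{stably}}\Longrightarrow}
\newcommand{\Mconv}{\mathbb M^\mathrm{conv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the CLT for averaged SGD]{A short proof of the central limit theorem for averaged stochastic gradient descent near stable manifolds}
\author{Claude}
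\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the central limit theorems of Dereich and Kassing for Ruppert-Polyak averaged stochastic gradient descent converging to a manifold of local minima. The recursion is linearised in the original coordinates, and one summation by parts shows that the normal component of the average is, to leading order, a linear image of the averaged noise. The proof covers general step-sizes, weights and noise levels, and it dispenses with several of the original assumptions.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns stochastic gradient descent (SGD) for a target function $-F:\R^d\to\R$ whose gradient is observed with noise and whose local minima need not be isolated.

The method goes back to Robbins and Monro \cite{RM51}. Ruppert \cite{Rup88} and Polyak and Juditsky \cite{PJ92} showed that, at a nondegenerate minimum, the average of the iterates is asymptotically normal with the optimal rate even if the step-sizes decay slowly. General weights and step-sizes are treated in \cite{Der19}.

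In overparametrised models the minima typically form a manifold. In this situation Fehrman, Gess and Jentzen \cite{FGJ20} prove rates of convergence, and Kassing and Kruse \cite{KK26} find the asymptotic rate for noise that vanishes on the manifold. The central limit theorem for the averaged scheme is due to Dereich and Kassing \cite{DK19}. Theirs is the only proof we know of, and our aim is to give a simpler one.

We begin with the dynamical system. Fix a filtered probability space $(\Omega,\cF,(\cF_n)_{n\in\N_0},\P)$, a differentiable function $F:\R^d\to\R$ with gradient $f=DF$, and a $d_\zeta$-dimensional $C^1$-submanifold $M\subset\R^d$ on which $f$ vanishes. The \emph{Robbins-Monro system} and its \emph{Ruppert-Polyak average} are
\begin{align}\label{eq:system}
X_n=X_{n-1}+\gamma_n\bigl(f(X_{n-1})+D_n\bigr)\quad\text{and}\quad
\bar X_n=\frac1{\bar b_n}\sum_{k=n_0(n)+1}^n b_kX_k,
\end{align}
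where
\begin{enumerate}
\item[(I)] the starting value $X_0$ is $\cF_0$-measurable and the perturbation $(D_n)$ is adapted,
\item[(II)] the step-sizes $\gamma_n$ and the weights $b_n$ are strictly positive reals, and $\bar b_n=\sum_{k=n_0(n)+1}^nb_k$,
\item[(III)] the burn-in times are integers with $0\le n_0(n)<n$ and $n_0(n)\to\infty$.
\end{enumerate}
Let $\Mconv$ be the event that $(X_n)$ has a limit $X_\infty$ in $M$. We write $x^*$ for the point of $M$ nearest to $x$, when it is unique, and $x^\perp=x-x^*$. We will show that, on $\Mconv$,
\[
\bar X_n-\bar X_n^*=-Df(X_\infty)^+\,\frac1{\bar b_n}\sum_{k=n_0(n)+1}^nb_kD_k+\text{terms of lower order},
\]
where $Df(X_\infty)^+$ is the pseudo-inverse of the Hessian. The limit theorems then follow from the classical martingale central limit theorem.

As in \cite{Sac58,DK19}, we combine a priori bounds with the analysis of a linear system. The argument is shorter than that of \cite{DK19} for three reasons.
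\begin{itemize}
\item In \cite{DK19} the recursion is transported to curvilinear coordinates and averaged there. This average has to be compared with $\bar X_n$ and transported back. We linearise $f$ in $\R^d$ itself, where averaging commutes with the linearisation. The curvature of $M$ costs only the square of the tangential displacement.
\item The coefficients of the averaged linear system are controlled in \cite{Der19,DK19} by comparison with matrix exponentials and their integrals. We obtain the required bound from a scalar backward recursion, which is a contraction.
\item We need a central limit theorem only for $\sum b_kD_k$, a sum with deterministic coefficients. It is restricted to $\Mconv$ by L\'evy's zero-one law, in place of the stopping argument of \cite[Theorem~8.6]{DK19}.
\end{itemize}

Several ingredients are borrowed, although we prove them here. The two a priori bounds, and the idea of freezing the Hessian at $X^*_{n_0(n)}$, come from \cite{DK19}; see Theorem~4.1, Proposition~6.3 and Section~7.1 there. The coefficients of the linear system are those of \cite{PJ92,Der19}, and the backward recursion is the usual discrete adjoint equation. The quadratic curvature bound is Federer's inequality for sets of positive reach \cite[Theorem~4.8]{Fed59}. Projection onto a fixed linear space is also used in \cite{DR21,DDJ24}, for an isolated solution lying on a constraint manifold.

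Section~\ref{sec:theorems} states the results and compares them with those of \cite{DK19}. Sections~\ref{sec:geometry}, \ref{sec:L2} and~\ref{sec:linear} contain one lemma each, on the geometry of $M$, the a priori bounds and the linear system. They are combined in Section~\ref{sec:proofs}. The appendix recalls the standard facts on stable convergence that we use, and treats the averaged noise.

Throughout, we abbreviate
\[
m=n_0(n),\qquad w_k=\frac{b_k}{\bar b_n},\qquad \sum_k=\sum_{k=m+1}^n,
\]
so that $\bar X_n=\sum_kw_kX_k$ and $\sum_kw_k=1$. We write $Y_n=o_P(a_n)$ on an event $A$ if $\1_AY_n/a_n\to0$ in probability, and $Y_n=\cO_P(a_n)$ on $A$ if this sequence is tight. The letter $C$ denotes deterministic constants that do not depend on $k$ or $n$ and may change from line to line.

\section{The central limit theorem}\label{sec:theorems}

We first recall the framework of \cite{DK19}. For $x\in M$, let $T_xM$ and $N_xM$ be the tangent and normal spaces, and let $\Pi_x$ be the orthogonal projection onto $N_xM$.

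\begin{defi}
The pair $(F,M)$ is an \emph{approximation problem} if $f|_M\equiv0$, the differential $Df(x)$ exists at each $x\in M$ and is continuous along $M$, and each such $Df(x)$ is symmetric and negative definite on $N_xM$.
\end{defi}

Since $f|_M\equiv0$, the symmetric matrix $Df(x)$ then has kernel $T_xM$ and range $N_xM$. Its rank is constant, so the pseudo-inverse
\[
Df(x)^+=\bigl(Df(x)|_{N_xM}\bigr)^{-1}\Pi_x
\]
is continuous in $x\in M$. We put $d_\theta=d-d_\zeta$.

\begin{defi}\label{def:nice}
1) A \emph{nice representation} of $M$ on an open set $U$ is a $C^1$-diffeomorphism $\Phi:U_\Phi\to U$, with $U_\Phi\subset\R^{d_\zeta}\times\R^{d_\theta}$ open and convex and with inverse $\Psi=(\Psi_\zeta,\Psi_\theta)$, such that
\begin{enumerate}
\item[(A)] $M\cap U=\{\Psi_\theta=0\}$, and $(\zeta,0)\in U_\Phi$ whenever $(\zeta,\theta)\in U_\Phi$,
\item[(B)] $\Phi(\zeta,\theta)=\Phi(\zeta,0)+P_{\Phi(\zeta,0)}\theta$ for isometric isomorphisms $P_x:\R^{d_\theta}\to N_xM$.
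\end{enumerate}
2) Let $\alpha_f,\alpha_\Psi\in(0,1]$. An approximation problem has \emph{regularity $(\alpha_f,\alpha_\Psi)$} if each point of $M$ has a neighbourhood $U$ with a nice representation such that $D\Psi$ is $\alpha_\Psi$-H\"older on $U$, $Df$ is $\alpha_f$-H\"older on $M\cap U$, and
\[
|f(y)-Df(x)(y-x)|\le C|y-x|^{1+\alpha_f}\qquad(x\in M\cap U,\ y\in U).
\]
\end{defi}

Lemma~\ref{lem:geometry} will show that, on $\Mconv$, the point $\bar X_n^*$ is defined for all large $n$; its value for other $n$ is immaterial. In the limits below, $\cN(0,\Gamma)$ stands for a vector that is centred Gaussian with covariance $\Gamma$ conditionally on $\cF$. We start with polynomial step-sizes and weights.

\begin{theorem}\label{thm:special}
Let $(F,M)$ be an approximation problem, consider \eqref{eq:system}, and assume the following.
\begin{enumerate}
\item[(A.1)] \emph{Regularity.} $(F,M)$ has regularity $(\alpha_f,\alpha_\Psi)$ with $\alpha_\Psi>\frac12$.
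\item[(A.2)] \emph{Step-sizes and weights.} $\gamma_n=C_\gamma n^{-\gamma}$ and $b_n=n^\rho$, where $C_\gamma>0$,
\[
\frac{1+\alpha_f}{1+2\alpha_f}\vee\frac34\vee\frac1{2\alpha_\Psi}<\gamma<1\quad\text{and}\quad\rho>-\frac12.
\]
\item[(A.3)] \emph{Burn-in.} $n_0(n)=o(n)$ and $n^\vartheta=o(n_0(n))$ for $\vartheta=\frac1{2\gamma-1}\bigl(\frac12\vee\frac{1-\gamma}{\alpha_f}\bigr)$.
\item[(A.4)] \emph{Perturbation.} Each point of $M$ has an open neighbourhood $U$ such that the $\1_U(X_{n-1})D_n$ are martingale differences with uniformly integrable squares. Almost surely on $\Mconv$, $\cov(D_n|\cF_{n-1})$ converges to a random matrix $\Gamma$.
\end{enumerate}
Set $c_\rho=(\rho+1)/\sqrt{2\rho+1}$. Then, on $\Mconv$,
\begin{align*}
\sqrt n\,(\bar X_n-\bar X_n^*)&\stab c_\rho\,Df(X_\infty)^+\,\cN(0,\Gamma),\\
2n\,\bigl(F(X_\infty)-F(\bar X_n)\bigr)&\stab\bigl|c_\rho\,(-Df(X_\infty)^+)^{1/2}\,\cN(0,\Gamma)\bigr|^2.
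\end{align*}
\end{theorem}

We will deduce this from the following general result.

\begin{theorem}\label{thm:main}
Let $(F,M)$ be an approximation problem and consider \eqref{eq:system}. Let $(s_n)$ and $(\delta_n)$ be sequences of strictly positive reals, set $\sigma_n=\bigl(\sum_kw_k^2\delta_k^2\bigr)^{1/2}$, and assume the following.
\begin{enumerate}
\item[(B.1)] \emph{Regularity.} $(F,M)$ has regularity $(\alpha_f,\alpha_\Psi)$.
\item[(B.2)] \emph{Parameters.} $(\gamma_n)$ decreases to $0$, $n\gamma_n\to\infty$, and
\[
q_n:=\frac{b_{n+1}\gamma_n}{b_n\gamma_{n+1}}=1+o(\gamma_n),\qquad\frac{s_{n-1}}{s_n}\le1+\kappa\gamma_n+o(\gamma_n),
\]
where $\kappa\ge0$ is strictly smaller than all eigenvalues of $-Df(x)|_{N_xM}$ for each $x\in M$. For all integers $L(n)\le n$ with $n-L(n)=o(n)$,
\begin{align}\label{eq:tail}
\sum_{k=L(n)+1}^nw_k^2\delta_k^2=o(\sigma_n^2).
\end{align}
\item[(B.3)] \emph{Perturbation.} Each point of $M$ has an open neighbourhood $U$ such that the $\1_U(X_{n-1})D_n$ are square integrable martingale differences with
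\[
\E[\1_U(X_{n-1})|D_n|^2]=\cO(s_n^2/\gamma_n).
\]
On $\Mconv$, one has $\delta_n^{-2}\cov(D_n|\cF_{n-1})\to\Gamma$ almost surely and, for all $\eps>0$,
\begin{align}\label{eq:lindeberg}
\sigma_n^{-2}\sum_kw_k^2\,\E\bigl[\1_{\{w_k|D_k|>\eps\sigma_n\}}|D_k|^2\big|\cF_{k-1}\bigr]\to0\quad\text{in probability.}
\end{align}
\item[(B.4)] \emph{Error terms.} There are $\alpha\in(0,\alpha_f]$ and $\beta\in(0,1]$ such that
\[
\frac{b_ms_m}{\bar b_n\gamma_m}+\eps_n^{1+\beta}+\sum_kw_k\bigl(s_k^{1+\alpha}+s_k\eps_n^\alpha\bigr)=o(\sigma_n),
\]
where
\[
\eps_n=\sum_k\bigl((\sqrt{\gamma_k}s_k)^{1+\alpha_\Psi}+\gamma_ks_k^{1+\alpha}\bigr)+\Bigl(\sum_k\gamma_ks_k^2\Bigr)^{1/2}.
\]
\end{enumerate}
Then, on $\Mconv$,
\begin{align}\label{eq:rep}
\bar X_n-\bar X_n^*=-Df(X_\infty)^+\sum_kw_kD_k+o_P(\sigma_n),
\end{align}
and the coefficients and the $F$-performance satisfy
\begin{align}
\sigma_n^{-1}(\bar X_n-\bar X_n^*)&\stab Df(X_\infty)^+\,\cN(0,\Gamma),\label{eq:clt1}\\
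2\sigma_n^{-2}\bigl(F(X_\infty)-F(\bar X_n)\bigr)&\stab\bigl|(-Df(X_\infty)^+)^{1/2}\,\cN(0,\Gamma)\bigr|^2.\label{eq:clt2}
\end{align}
\end{theorem}

\begin{rem}\label{rem:compare}
These statements contain the main results of \cite{DK19}. There, Definition~\ref{def:nice} carries an additional condition on $\Phi$ with an exponent $\alpha_\Phi\in(0,1]$, and $\alpha=\alpha_f\wedge\alpha_\Phi\wedge\alpha_\Psi$. The limits are the same, the square root in \cite{DK19} being read as that of the positive definite map $-Df(X_\infty)|_{N_{X_\infty}M}$.
\begin{enumerate}
\item The assumptions of \cite[Theorem~2.8]{DK19} imply those of Theorem~\ref{thm:main} with this $\alpha$ and with $\beta=\alpha_\Phi$, $\kappa=0$, $s_n=\sigma_n^{\mathrm{RM}}$, $\delta_n=\delta_n^{\mathrm{diff}}$. Some of our $s_k$ appear there as $s_{k-1}$, which makes no difference because the two are assumed there to be of the same order. The further requirements $n_0(n)=o(n)$ and
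\[
\sum_kw_k\gamma_k^{-\frac{1-\alpha_\Psi}2}s_k^{1+\alpha_\Psi}+\Bigl(\sum_kw_ks_k^2\Bigr)^{\frac{1+\alpha_\Phi}2}=o(\sigma_n)
\]
are not needed. Allowing $\kappa>0$ covers \cite[Remark~2.9]{DK19}.
\item With $\alpha'=\alpha_\Psi\wedge\frac{1+\alpha}2$, \cite[Theorem~2.6]{DK19} assumes (A.1), (A.4),
\[
\frac{1+\alpha}{1+2\alpha}\vee\frac{2+\alpha_\Phi}{2+2\alpha_\Phi}\vee\frac1{2\alpha'}<\gamma<1,\qquad1+\rho>\gamma\alpha',
\]
and that $n_0(n)=o(n)$ grows faster than the powers of $n$ with exponents
\[
\frac1{(2\gamma-1)(1+\alpha_\Phi)},\qquad\frac{1-\gamma}{\alpha(2\gamma-1)},\qquad\text{and, if }1+\rho<\gamma,\quad\frac{\frac1{1+\alpha_\Phi}-(1+\rho)}{\gamma-(1+\rho)}.
\]
As $\alpha\le\alpha_f$, $\alpha_\Phi\le1$ and $\alpha'\le\alpha_\Psi$, this implies (A.2) and (A.3).

These conditions can always be met. The three lower bounds for $\gamma$ are less than $1$, and $\rho=0$ is allowed. For any admissible $\gamma$ and $\rho$, the first two lower bounds force the three exponents to be less than $1$, so that $n_0(n)=\lfloor n/\log(n+2)\rfloor$ is admissible.
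\end{enumerate}
\end{rem}

\section{Geometric preliminaries}\label{sec:geometry}

From here to the end of Section~\ref{sec:proofmain} we work under the assumptions of Theorem~\ref{thm:main}. Fix $x_0\in M$, a representation $\Phi:U_\Phi\to U$ around $x_0$ as in Definition~\ref{def:nice}, and a number $\lambda>\kappa$ strictly smaller than all eigenvalues of $-Df(x_0)|_{N_{x_0}M}$. The main point of the next lemma is (v), where the displacement along $M$, when it appears on its own, enters only quadratically.

\begin{lemma}\label{lem:geometry}
There is $\Lambda>\lambda$ such that, for every sufficiently small open ball $V$ centred at $x_0$, the map $x\mapsto x^*$ is well defined and continuous on $V$, and the following holds for all $x,y\in V$ and $z=y^*$.
\begin{enumerate}
\item[(i)] $x^\perp\in N_{x^*}M$, $|x^\perp|\vee|x^*-z|\le1$, and $Df(x^*)|_{N_{x^*}M}$ has its spectrum in $[-\Lambda,-\lambda]$.
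\item[(ii)] $|f(x)|\le C|x^\perp|$, and $|x^\perp+tf(x)|\le(1-\lambda t)|x^\perp|$ for $0\le t\le1/\Lambda$.
\item[(iii)] $|x^*-z|\le C|\Psi_\zeta(x)-\Psi_\zeta(y)|$ and $|D\Psi_\zeta(x)f(x)|\le C|x^\perp|^{1+\alpha}$.
\item[(iv)] $|Df(z)(x^*-z)|\le C|x^*-z|^2$.
\item[(v)] $|f(x)-Df(z)(x-z)|\le C\bigl(|x^\perp|^{1+\alpha}+|x^\perp||x^*-z|^\alpha+|x^*-z|^2\bigr)$.
\item[(vi)] $\bigl|F(x)-F(x_0)-\frac12\langle x^\perp,Df(x^*)x^\perp\rangle\bigr|\le C|x^\perp|^{2+\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r\in(0,1]$ so small that the closed ball $K$ of radius $2r$ around $x_0$ lies in $U$, and that $(\Psi_\zeta(p),\theta)\in U_\Phi$ for $p\in K$ and $|\theta|\le r$. By (B),
\begin{align}\label{eq:fibre}
\Psi_\zeta(p+v)=\Psi_\zeta(p)\qquad(p\in M\cap K,\ v\in N_pM,\ |v|\le r).
\end{align}
Let $|x-x_0|<r$. The set $M\cap K$ is compact by (A), and points outside $K$ are farther from $x$ than $x_0$ is. So $x$ has nearest points in $M$, all lying in $K$. Each such point $p$ satisfies $|x-p|<r$ and, by the first order condition, $x-p\in N_pM$. Thus \eqref{eq:fibre} gives $\Psi(p)=(\Psi_\zeta(x),0)$. The nearest point is therefore unique, and
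\begin{align}\label{eq:proj}
x^*=\Phi(\Psi_\zeta(x),0)\qquad(|x-x_0|<r).
\end{align}
Now let $V$ have radius at most $r/4$. For $x\in V$ we have $|x^*-x_0|\le2|x-x_0|<r/2$ and
\begin{align}\label{eq:taylor}
|f(x)-Df(x^*)x^\perp|\le C|x^\perp|^{1+\alpha}.
\end{align}

(i), (ii): By continuity of $Df$ along $M$, there are $\lambda<\lambda'\le\Lambda$ such that, for small $V$, the $d_\theta$ nonzero eigenvalues of $Df(x^*)$ lie in $[-\Lambda,-\lambda']$. This gives (i). By \eqref{eq:taylor}, $|f(x)|\le C|x^\perp|$ and
\[
|x^\perp+tf(x)|\le(1-\lambda't+Ct|x^\perp|^\alpha)|x^\perp|.
\]
Shrinking $V$ until $C|x^\perp|^\alpha\le\lambda'-\lambda$ gives (ii).

(iii): The first bound follows from \eqref{eq:proj}, since $\Phi$ is Lipschitz near $\Psi(x_0)$. Differentiating \eqref{eq:fibre} in $v$ shows that $D\Psi_\zeta(x)$ vanishes on $N_{x^*}M$. This space contains $Df(x^*)x^\perp$, so the second bound follows from \eqref{eq:taylor}.

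(iv): Let $\nu\in N_zM$ be a unit vector. By \eqref{eq:fibre} and \eqref{eq:proj}, the point of $M$ nearest to $z+\frac r2\nu$ is $z$. Hence $|x^*-z-\frac r2\nu|^2\ge r^2/4$, that is, $r\langle x^*-z,\nu\rangle\le|x^*-z|^2$. So $|\Pi_z(x^*-z)|\le|x^*-z|^2/r$, and it remains to note that $Df(z)=Df(z)\Pi_z$.

(v): Apply \eqref{eq:taylor}, the H\"older continuity of $Df$ and (iv) to the three terms of
\[
f(x)-Df(z)(x-z)=\bigl(f(x)-Df(x^*)x^\perp\bigr)+\bigl(Df(x^*)-Df(z)\bigr)x^\perp-Df(z)(x^*-z).
\]

(vi): The map $\zeta\mapsto F(\Phi(\zeta,0))$ has a convex domain and zero derivative, so $F(x^*)=F(x_0)$. Now apply the mean value theorem to $t\mapsto F(x^*+tx^\perp)-\frac{t^2}2\langle x^\perp,Df(x^*)x^\perp\rangle$ on $[0,1]$. By Definition~\ref{def:nice}, its derivative is at most $C|x^\perp|^{2+\alpha}$ in modulus.
\end{proof}

\section{$L^2$-error bounds}\label{sec:L2}

Fix a ball $V$ as in Lemma~\ref{lem:geometry} that lies in the neighbourhood of $x_0$ given by (B.3). For $k\ge N$, let $I_k$ be the indicator of the $\cF_k$-measurable event
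\[
\bigl\{X_j\in V\text{ and }\E[|D_{j+1}|^2|\cF_j]\le N\delta_{j+1}^2\text{ for }j=N,\dots,k\bigr\}.
\]
Products with $I_k$ are read as zero on $\{I_k=0\}$. Put
\[
\IA=\Mconv\cap\{X_\infty\in V\}\cap\{I_k=1\text{ for all }k\ge N\}.
\]
By the convergence of the covariances in (B.3), these events increase, as $N\to\infty$, to $\Mconv\cap\{X_\infty\in V\}$ up to a nullset. Moreover, countably many such balls $V$ cover $M$. By (S1) in the appendix, \emph{it suffices to prove Theorem~\ref{thm:main} on $\IA$, for a fixed $V$ and a fixed large $N$.}

Using (B.2) and (B.3), we take $N$ so large that, with $c=\lambda-\kappa>0$, all $k>N$ satisfy $\gamma_k\le1/\Lambda$ and
\begin{align}\label{eq:largeN}
s_{k-1}\le2s_k,\qquad(1-\lambda\gamma_k)^2s_{k-1}^2\le(1-c\gamma_k)s_k^2,\qquad\gamma_k\E[I_{k-1}|D_k|^2]\le C_0s_k^2
\end{align}
for a constant $C_0$. We only consider $n$ with $m\ge N$.

\begin{lemma}\label{lem:apriori}
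\begin{enumerate}
\item[(i)] $\E[I_k|X_k^\perp|^2]\le Cs_k^2$ for all $k\ge N$.
\item[(ii)] $R_n:=\max_{m\le k\le n}|X_k^*-X_m^*|=\cO_P(\eps_n)$ on $\IA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $a_k=\E[I_k|X_k^\perp|^2]$. We have $I_k\le I_{k-1}$ and, on $\{I_k=1\}$,
\[
|X_k^\perp|\le|X_k-X_{k-1}^*|=|X_{k-1}^\perp+\gamma_kf(X_{k-1})+\gamma_kD_k|.
\]
Since $I_{k-1}D_k$ is a martingale difference, Lemma~\ref{lem:geometry}(ii) and \eqref{eq:largeN} give
\[
a_k\le(1-\lambda\gamma_k)^2a_{k-1}+C_0\gamma_ks_k^2.
\]
Let $C_1=(C_0/c)\vee s_N^{-2}$. Then $a_N\le1\le C_1s_N^2$. If $a_{k-1}\le C_1s_{k-1}^2$, then \eqref{eq:largeN} gives $a_k\le C_1(1-c\gamma_k)s_k^2+C_0\gamma_ks_k^2\le C_1s_k^2$, so (i) follows by induction.

(ii): We expand $\Psi_\zeta(X_k)-\Psi_\zeta(X_{k-1})$ to first order in the convex set $V$ and sum over $k$. With Lemma~\ref{lem:geometry}(iii) this shows that, on $\IA$,
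\begin{align*}
R_n\le{}&C\max_{m<l\le n}\Bigl|\sum_{k=m+1}^l\gamma_kI_{k-1}D\Psi_\zeta(X_{k-1})D_k\Bigr|\\
&+C\sum_kI_{k-1}\bigl(\gamma_k|X_{k-1}^\perp|^{1+\alpha}+|X_k-X_{k-1}|^{1+\alpha_\Psi}\bigr).
\end{align*}
By Doob's inequality and \eqref{eq:largeN}, the maximum has second moment at most $C\sum_k\gamma_ks_k^2$. By (i), Lemma~\ref{lem:geometry}(ii) and \eqref{eq:largeN},
\[
\E[I_{k-1}|X_{k-1}^\perp|^2]\le Cs_k^2\quad\text{and}\quad\E[I_{k-1}|X_k-X_{k-1}|^2]\le C\gamma_ks_k^2.
\]
Jensen's inequality now yields $\E[\1_\IA R_n]\le C\eps_n$.
\end{proof}

\section{The Ruppert-Polyak average of a linear system}\label{sec:linear}

This section is deterministic. For given $n$, define polynomials in a real variable $h$ by $A_{n+1}=0$ and, for $k=n,n-1,\dots,m+1$,
\begin{align}\label{eq:backward}
B_k(h)=q_kA_{k+1}(h)-\gamma_kh,\qquad A_k(h)=(1+\gamma_kh)B_k(h).
\end{align}

\begin{lemma}\label{lem:linear}
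Let $H$ be a symmetric matrix with spectrum in $[-\Lambda,-\lambda]\cup\{0\}$, and let $\Pi$ be the orthogonal projection onto its range.
\begin{enumerate}
\item[(i)] If $y_k=y_{k-1}+\gamma_k(Hy_{k-1}+u_k)$ for $m<k\le n$, then
\[
-H\sum_kb_ky_k=\frac{b_{m+1}}{\gamma_{m+1}}A_{m+1}(H)y_m+\sum_kb_kB_k(H)u_k.
\]
\item[(ii)] For large $n$ and $m<k\le n$, one has $\|A_k(H)\|\vee\|B_k(H)\|\le C$ and $\|B_k(H)-\Pi\|\le e_{n,k}$, where $C$ and $e_{n,k}$ do not depend on $H$ and
\[
\sum_kw_k^2\delta_k^2e_{n,k}^2=o(\sigma_n^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $Z_k=\frac{b_{k+1}}{\gamma_{k+1}}A_{k+1}(H)y_k$. The two equations in \eqref{eq:backward} give
\[
Z_k=\frac{b_k}{\gamma_k}\bigl(B_k(H)+\gamma_kH\bigr)y_k\quad\text{and}\quad Z_{k-1}=\frac{b_k}{\gamma_k}B_k(H)(y_k-\gamma_ku_k).
\]
Thus $Z_k-Z_{k-1}=b_kHy_k+b_kB_k(H)u_k$. Sum over $k$ and use $Z_n=0$.

(ii): All the polynomials vanish at $0$. By the spectral theorem it is therefore enough to estimate $A_k-1$ and $B_k-1$ uniformly on $[-\Lambda,-\lambda]$. By \eqref{eq:backward},
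\[
A_k-1=q_k(1+\gamma_kh)(A_{k+1}-1)+(q_k-1)(1+\gamma_kh)-\gamma_k^2h^2.
\]
Since $q_k=1+o(\gamma_k)$, $\gamma_k\to0$ and $m\to\infty$, there is a positive null sequence $(\eta_n)$ such that, for large $n$ and $m<k\le n$,
\[
|A_k-1|\le\bigl(1-\tfrac\lambda2\gamma_k\bigr)|A_{k+1}-1|+\tfrac\lambda2\gamma_k\eta_n.
\]
Backward induction from $|A_{n+1}-1|=1$ and the monotonicity of $(\gamma_k)$ yield
\[
|A_k-1|\le\eta_n+\prod_{j=k}^n\bigl(1-\tfrac\lambda2\gamma_j\bigr)\le\eta_n+e^{-\lambda\gamma_n(n-k)/2}.
\]
Hence $A_k$ and $B_k=A_k/(1+\gamma_kh)$ are uniformly bounded, and $|B_k-A_k|\le C\gamma_m$. So we may take
\[
e_{n,k}=C\gamma_m+\eta_n+e^{-\lambda\gamma_n(n-k)/2}.
\]
Let $L(n)=n-\lceil\sqrt{n/\gamma_n}\,\rceil$. As $n\gamma_n\to\infty$, we have $n-L(n)=o(n)$ and $\gamma_n(n-L(n))\to\infty$. Thus $e_{n,k}\to0$ uniformly in $k\le L(n)$. For $k>L(n)$ the $e_{n,k}$ are bounded, and \eqref{eq:tail} applies.
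\end{proof}

\section{The proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\begin{proof}
All estimates are on the event $\IA$ of Section~\ref{sec:L2}. Put
\[
z=X_m^*,\qquad H=Df(z),\qquad\Pi=\Pi_z,\qquad S_n=\sum_kw_kD_k.
\]
Setting $H=\Pi=0$ on $\{I_m=0\}$ makes both matrices $\cF_m$-measurable on $\Omega$. By Lemma~\ref{lem:apriori}(i) and the inequalities of Jensen and Markov,
\[
\sum_kw_k\bigl(|X_{k-1}^\perp|^p+|X_k^\perp|^p\bigr)=\cO_P\Bigl(\sum_kw_ks_k^p\Bigr)\qquad(1\le p\le2).
\]
Also $R_n\le1$, so that $R_n^2\le R_n^{1+\beta}$. Hence Lemma~\ref{lem:apriori}(ii) and (B.4) give
\begin{align}\label{eq:error}
E_n:=R_n^2+\sum_kw_k\bigl(|X_{k-1}^\perp|^{1+\alpha}+|X_k^\perp|^{1+\alpha}+|X_{k-1}^\perp|R_n^\alpha\bigr)=o_P(\sigma_n).
\end{align}

1) \emph{Linearisation.} The vectors $y_k=X_k-z$ solve the recursion of Lemma~\ref{lem:linear} with
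\[
u_k=D_k+r_k,\qquad r_k=f(X_{k-1})-H(X_{k-1}-z).
\]
By Lemma~\ref{lem:geometry}(v), $\sum_kw_k|r_k|\le CE_n$.

2) \emph{Averaging.} Lemma~\ref{lem:linear}(i) gives
\[
-H(\bar X_n-z)-\Pi S_n=\frac{q_mb_m}{\bar b_n\gamma_m}A_{m+1}(H)X_m^\perp+\sum_kw_kB_k(H)r_k+\sum_kw_k\bigl(B_k(H)-\Pi\bigr)D_k.
\]
We estimate the three terms with Lemma~\ref{lem:linear}(ii). The first is $o_P(\sigma_n)$ by Lemma~\ref{lem:apriori}(i) and (B.4). The second has norm at most $CE_n$. The third is unchanged on $\IA$ when $D_k$ is replaced by $I_{k-1}D_k$. It then becomes a sum of martingale differences, with second moment at most $N\sum_kw_k^2\delta_k^2e_{n,k}^2=o(\sigma_n^2)$. Therefore
\[
H(\bar X_n-z)=-\Pi S_n+o_P(\sigma_n).
\]

3) \emph{Replacing $z$ by $\bar X_n^*$.} By convexity, $\bar X_n\in V$. Since $z\in M$,
\[
|\bar X_n^*-z|\le2|\bar X_n-z|\le2R_n+2\sum_kw_k|X_k^\perp|.
\]
By Lemma~\ref{lem:geometry}(iv), Jensen's inequality and $|X_k^\perp|\le1$, we get $|H(\bar X_n^*-z)|\le CE_n$. With step~2 and \eqref{eq:error},
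\begin{align}\label{eq:key}
H\bar X_n^\perp=-\Pi S_n+o_P(\sigma_n).
\end{align}

4) \emph{The limit theorems.} Lemma~\ref{lem:noise} shows that $\sigma_n^{-1}S_n\stab\cN(0,\Gamma)$, and in particular $S_n=\cO_P(\sigma_n)$. As $m\to\infty$, the points $z$, $\bar X_n$ and $\bar X_n^*$ all tend to $X_\infty$. Thus $G_n:=Df(\bar X_n^*)^+$ tends to $G:=Df(X_\infty)^+$, $G_n\Pi\to G$, and $Df(\bar X_n^*)-H\to0$. Since $\bar X_n^\perp$ is normal to $M$ at $\bar X_n^*$,
\[
\bar X_n^\perp=G_nDf(\bar X_n^*)\bar X_n^\perp=G_nH\bar X_n^\perp+o(1)\,|\bar X_n^\perp|
\]
pointwise on $\IA$. By \eqref{eq:key}, this gives first $\bar X_n^\perp=\cO_P(\sigma_n)$ and then $\bar X_n^\perp=-GS_n+o_P(\sigma_n)$, which is \eqref{eq:rep}. Now \eqref{eq:clt1} follows from (S2) and the symmetry of the Gaussian law.

Finally, apply Lemma~\ref{lem:geometry}(vi) at $X_\infty$ and at $\bar X_n$, and use $G\,Df(X_\infty)\,G=G$. We obtain
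\begin{align*}
2\bigl(F(X_\infty)-F(\bar X_n)\bigr)&=-\langle\bar X_n^\perp,Df(X_\infty)\bar X_n^\perp\rangle+o(1)\,|\bar X_n^\perp|^2\\
&=\bigl|(-G)^{1/2}S_n\bigr|^2+o_P(\sigma_n^2),
\end{align*}
and (S2) gives \eqref{eq:clt2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:special}}

\begin{proof}
We apply Theorem~\ref{thm:main} with $s_n=n^{-\gamma/2}$, $\delta_n=1$, $\kappa=0$, $\alpha=\alpha_f$ and $\beta=1$. Since $\rho>-\frac12$ and $m=o(n)$,
\[
\bar b_n\sim\frac{n^{\rho+1}}{\rho+1},\qquad\sum_kb_k^2\sim\frac{n^{2\rho+1}}{2\rho+1},\qquad\sigma_n\sim c_\rho n^{-1/2}.
\]
So it remains to check (B.2)--(B.4).

\textbf{(B.2):} Both $q_n$ and $s_{n-1}/s_n$ equal $1+\cO(1/n)=1+o(\gamma_n)$. The sum in \eqref{eq:tail} is $\cO((n-L(n))n^{-2})=o(\sigma_n^2)$.

\textbf{(B.3):} Only \eqref{eq:lindeberg} needs an argument. We have $\omega_n:=\max_kw_k/\sigma_n=\cO((1\vee n^\rho)n^{-\rho-1/2})$, which tends to $0$. Let $U$ be as in (A.4). On $\Mconv\cap\{X_\infty\in U\}$, inserting the factors $\1_U(X_{k-1})$ into \eqref{eq:lindeberg} changes nothing for large $n$. The resulting sum has expectation at most
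\[
\sup_{k\in\N}\E\bigl[\1_U(X_{k-1})\1_{\{|D_k|>\eps/\omega_n\}}|D_k|^2\bigr],
\]
which tends to $0$ by uniform integrability. Countably many such $U$ cover $M$, so (S1) gives \eqref{eq:lindeberg} on $\Mconv$.

\textbf{(B.4):} As $\gamma<1$ and $\rho>-\frac12$,
\[
\frac{b_ms_m}{\bar b_n\gamma_m}=\cO\bigl(m^{\rho+\gamma/2}n^{-\rho-1}\bigr)=o\bigl(m^{\rho+1/2}n^{-\rho-1}\bigr)=o(n^{-1/2}).
\]
By (A.2), $\gamma\alpha_\Psi>\frac12$ and $\gamma(1+\alpha)>(1+\alpha)^2/(1+2\alpha)>1$. The terms of the first sum in $\eps_n$ are therefore $\cO(k^{-\gamma-1/2})$, and those of the second are $\cO(k^{-2\gamma})$. Hence $\eps_n=\cO(m^{1/2-\gamma})$. Moreover, $s_k\le m^{1/2-\gamma}$ for $k>m$, and $\sum_kw_ks_k=\cO(n^{-\gamma/2})$ because $\rho-\gamma/2>-1$. Consequently,
\[
\eps_n^2+\sum_kw_k\bigl(s_k^{1+\alpha}+s_k\eps_n^\alpha\bigr)=\cO\bigl(m^{1-2\gamma}+n^{-\gamma/2}m^{-\alpha(\gamma-1/2)}\bigr),
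\]
and this is $o(n^{-1/2})$ by (A.3).
\end{proof}

\section{Appendix}

\subsection{Stable convergence}

A sequence $(Y_n)$ of random vectors \emph{converges stably on $A\in\cF$} to a probability kernel $K$ if
\[
\E[\1_{A\cap B}\,g(Y_n)]\to\E\Bigl[\1_{A\cap B}\int g(y)\,K(\cdot,dy)\Bigr]
\]
for all $B\in\cF$ and all bounded continuous $g$. For $\P(A)>0$ this is ordinary stable convergence under $\P(\cdot\,|A)$, and it implies $Y_n=\cO_P(1)$ on $A$. We use three standard facts.

\begin{enumerate}
\item[(S1)] If stable convergence to $K$, or a relation $Y_n=o_P(a_n)$, holds on each of countably many events, then it holds on their union. To see this, make the events disjoint and use dominated convergence.
\item[(S2)] If $Y_n\stab K$ on $A$, $G$ is a random matrix and $g$ is continuous, then $g(G,Y_n)+o_P(1)$ converges stably on $A$ to the image of $K$ under $g(G,\cdot)$; see \cite[Theorem~3.7]{HL15}.
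\item[(S3)] For each $n$, let $Z_{n,1},\dots,Z_{n,n}$ be square integrable $\R^d$-valued martingale differences for $(\cF_k)$. Suppose that, for a random matrix $\Sigma$ and all $\eps>0$,
\[
\sum_{k=1}^n\cov(Z_{n,k}|\cF_{k-1})\to\Sigma\quad\text{and}\quad\sum_{k=1}^n\E\bigl[\1_{\{|Z_{n,k}|>\eps\}}|Z_{n,k}|^2\big|\cF_{k-1}\bigr]\to0
\]
in probability. Then $\sum_{k=1}^nZ_{n,k}\stab\cN(0,\Sigma)$ on $\Omega$.
\end{enumerate}
For $d=1$ and test events $B\in\cF_\infty=\bigvee_k\cF_k$, (S3) is the classical martingale central limit theorem \cite[Corollary~3.1]{HH80}, \cite[Theorem~6.1]{HL15}. It extends to $B\in\cF$ by conditioning on $\cF_\infty$, and to vectors by the Cram\'er-Wold device under $\P(\cdot\,|B)$.

\subsection{The averaged noise}

\begin{lemma}\label{lem:noise}
In the setting of Section~\ref{sec:L2}, $\sigma_n^{-1}\sum_kw_kD_k\stab\cN(0,\Gamma)$ on $\IA$.
\end{lemma}

\begin{proof}
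Let $\IA_n=\{\P(\IA|\cF_m)>\frac12\}\in\cF_m$. Since $\IA\in\cF_\infty$ and $m\to\infty$, L\'evy's zero-one law gives $\1_{\IA_n}\to\1_\IA$ almost surely. Define square integrable martingale differences by $Z_{n,k}=0$ for $k\le m$ and
\[
Z_{n,k}=\1_{\IA_n}I_{k-1}\,w_kD_k/\sigma_n\qquad(m<k\le n).
\]
Almost surely, for large $n$, the factors $\1_{\IA_n}I_{k-1}$ all equal $0$ outside $\IA$ and all equal $1$ on $\IA$. So the Lindeberg condition in (S3) follows from \eqref{eq:lindeberg}. On $\IA$, the sum of the conditional covariances is eventually a convex combination of the matrices $\delta_k^{-2}\cov(D_k|\cF_{k-1})$ with $k>m$, and hence tends to $\Gamma$. Thus (S3) applies with $\Sigma=\1_\IA\Gamma$. Almost surely on $\IA$, $\sum_kZ_{n,k}=\sigma_n^{-1}\sum_kw_kD_k$ for large $n$, which proves the claim.
\end{proof}

\end{document}
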